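\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\supp}{\operatorname{supp}}

\title{Absence of a localized regime for Anderson--Bernoulli models on a graph of bounded geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
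We construct a weighted graph of bounded geometry on which every Anderson--Bernoulli model, at every coupling, almost surely has absolutely continuous spectrum throughout its spectrum, including the Lifshitz tails. On the same graph, every single site distribution with a bounded density gives pure point spectrum at low energies. Hence the existence of a localized regime can depend on the regularity of the disorder.
\end{abstract}

\section{Introduction}

A random potential is expected to localize the states near the bottom of the spectrum, whatever its single site distribution. The classical proofs, such as \cite{AM}, require this distribution to be regular, and much work has gone into removing that requirement. The test case is the Bernoulli distribution. It was treated on $\ZZ$ in \cite{CKM} and on $\RR^d$ by Bourgain and Kenig \cite{BK}, see also \cite{GK}. The lattices $\ZZ^2$ and $\ZZ^3$ followed in \cite{DS,LZ}, and all $\ZZ^d$ in the recent work of Li, Liu and Zhang \cite{LLZ}. The introduction of \cite{LLZ} records the expectation behind these efforts: the existence of a localized regime should be universal, that is, independent of the form of the distribution.

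In dimension at least two, these proofs rest on quantitative unique continuation. On general graphs that property fails, because eigenfunctions may have finite support. Lenz, Stollmann and Stolz \cite{LSS} showed that a substitute, an uncertainty principle for spectral projections, does hold at low energies on a large class of weighted graphs; see \cite{EK} for the lattice. Their bound on Dirichlet eigenvalues also yields Lifshitz tails on all graphs of bounded geometry. This raises the question whether the theorem of Bourgain and Kenig extends to all such graphs.

We show that it does not, and that localization can fail at all energies and all couplings at once. There is a graph with bounded vertex degree, and with edge weights bounded above and below, whose Laplacian $H$ has the following property. If the $V(x)$ are i.i.d.\ and take the two values $0$ and $\lambda$, then almost surely
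\begin{equation}\label{intro}
\sigma_{ac}(H+V)=\sigma(H+V)=[0,E_*]\cup[\lambda,\lambda+E_*].
\end{equation}
Neither the graph nor $E_*$ depends on $\lambda$ or on the probabilities of the two values. Our main result, Theorem~\ref{main}, treats all distributions with an atom. The effect is due to the atoms: by Proposition~\ref{density}, adding an arbitrarily small independent uniform noise to $V$ makes the spectrum pure point near its bottom.

The mechanism is as follows. States of low energy sit in rare potential wells. Two wells at distance $R$ exchange a particle if their energies agree up to a very small tunneling amplitude. For a discrete distribution the energies can agree exactly, provided the potentials agree at all sites that the two states see. Normally these sites fill a ball of radius comparable to $R$, and such an agreement is far too unlikely. We use destructive interference to confine the relevant state to a single branch of a $K$-ary tree. Agreement then has probability of order $p^{2R}$, where $p$ is the mass of an atom, while there are $K^R$ branches to choose from. For large $K$ and $R$ this outweighs the rarity of the wells.

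After fixing notation in Section~\ref{setup}, we construct the graph and these confined states in Section~\ref{cells}. In Section~\ref{window} we show that they govern the resolvent in a narrow energy window, and derive a recursive inequality for its imaginary part. Section~\ref{deloc} turns this inequality into the main theorem and compares it with earlier work. Section~\ref{bottom} contains the complementary results on Lifshitz tails and on distributions with a density.

\section{The set-up}\label{setup}

We work with weighted graphs $(X,b)$ as in \cite{LSS}, always with the counting measure. Thus $b:X\times X\to[0,\infty)$ is symmetric and vanishes on the diagonal, and the Laplacian on $\ell^2(X)$ is
$$
(Hf)(x)=\sum_{y\in X}b(x,y)(f(x)-f(y)).
$$
An infinite connected graph has \emph{bounded geometry} if, for some $\Delta\ge2$, every vertex has at most $\Delta$ neighbours and all nonzero weights lie in $[1/\Delta,\Delta]$. Such graphs satisfy the standing assumptions (B) and (M) of \cite{LSS}, so the uncertainty principle proved there applies to them.

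A \emph{single site distribution} is a compactly supported probability measure $\mu$ on $\RR$ which is not a point mass. We put $H_\omega=H+V$, where the $V(x)=V_\omega(x)$ are independent with distribution $\mu$.

\begin{definition}
The absolutely continuous spectrum of a selfadjoint operator \emph{fills} a set $I\subset\RR$ if its absolutely continuous spectral projection is nonzero on every Borel subset of $I$ of positive Lebesgue measure.
\end{definition}

We use the bilinear pairing $(f,g)=\sum_xf(x)g(x)$, for which all our resolvents are symmetric. We need three classical facts about a selfadjoint operator $L$; see \cite{AWbook} and \cite[Chapter X]{Kato}.
\begin{itemize}
\item[(R1)] There is an absolute constant $C_0$ such that, for all $\eta,t>0$, the set of $E\in\RR$ with $|(f,(L-E-i\eta)^{-1}g)|>t$ has measure at most $C_0\|f\|\|g\|/t$.
\item[(R2)] Analytic maps of the upper half plane into itself have finite boundary values almost everywhere. The absolutely continuous part of the spectral measure of $\delta_x$ has density $\pi^{-1}\im(\delta_x,(L-E-i0)^{-1}\delta_x)$.
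\item[(R3)] A finite rank perturbation does not change the absolutely continuous part of $L$, up to unitary equivalence.
\end{itemize}

\section{Cells and finitely supported quasimodes}\label{cells}

Our weights have to stay away from zero, but we need couplings that are small and of either sign. We obtain them by doubling vertices. A \emph{pair} $x$ consists of two vertices $x^+,x^-$, and we put
$$
s_x=(\delta_{x^+}+\delta_{x^-})/\sqrt2,\qquad a_x=(\delta_{x^+}-\delta_{x^-})/\sqrt2 .
$$
To \emph{join two pairs $x,x'$ with parameter $t$} means to set $b(x^\pm,x'^\pm)=1+t/2$ and $b(x^\pm,x'^\mp)=1-t/2$. These four edges contribute to the Laplacian an operator which maps
\begin{equation}\label{join1}
a_x\mapsto 2a_x-ta_{x'}.
\end{equation}
To \emph{join a vertex $q$ to a pair $x$ with parameter $t$} means to set $b(q,x^\pm)=1\pm t/\sqrt2$. These two edges contribute an operator which maps
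\begin{equation}\label{join2}
a_x\mapsto a_x+\tfrac{t}{\sqrt2}\,s_x-t\delta_q,\qquad
\delta_q\mapsto 2\delta_q-\sqrt2\,s_x-ta_x .
\end{equation}

Until the end of Section~\ref{deloc} we fix $p\in(0,1)$, $\varepsilon\in(0,\frac12]$, $\beta_*>1$ and
$$
\Lambda=\lceil 2/p^2\rceil,\qquad K=\Lambda^6 .
$$
A cell depends on a tuple $(\ell,R,\alpha,\alpha',\theta,w)$ with integers $\ell,R\ge1$, with $\alpha\in(0,4\beta_*)$, $\alpha'\in\RR$ and with $\theta,w\in(0,1)$. Here $\ell$ determines the length of the wells, $R$ is the depth of a tree, $\alpha$ and $\alpha'$ fix an energy, $\theta$ is a decay rate and $w$ is the half width of an energy window. Put
$$
n=K^R,\quad \rho=\Lambda^{-R}=n^{-1/6},\quad c_0=\theta^{R+1},\quad c_1=\sqrt{\rho n}\,c_0,\quad \tau=\frac{c_0+c_1}{\alpha}.
$$
Let $d_0=2K+3$, $d_j=4K+3$ for $0<j<R$, and $d_R=2K+6$. Define
\begin{equation}\label{tj}
t_0=0,\qquad t_{j+1}=\theta(d_j-\alpha'-\theta t_j)\quad(0\le j<R).
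\end{equation}
For $\beta>\alpha/4$ write $\alpha=2\beta(1-\cos k)$ with $0<k<\pi$, and let
$$
\varphi_j=\frac{\sin k(\ell+1-j)}{\sin k(\ell+1)}\quad(0\le j\le \ell+1),\qquad Z=\sum_{j=0}^{\ell}\varphi_j^2,
$$
provided the denominator is nonzero. Then $\varphi_0=1$, $\varphi_{\ell+1}=0$ and
\begin{equation}\label{phi}
(2\beta-\alpha)\varphi_j=\beta(\varphi_{j-1}+\varphi_{j+1})\qquad(1\le j\le\ell).
\end{equation}
For each tuple we fix, if there is one, a solution $\beta\in[1,\beta_*]$ of
\begin{equation}\label{tuning}
\beta(\varphi_1-1)=d_R-\alpha'-\theta t_R-(2-\alpha)\tau^2 .
\end{equation}

Let $T$ be the tree of words $x$ of length $0\le|x|\le R$ in the letters $0,\dots,K-1$. Its root is the empty word $\emptyset$, and $Y$ denotes the set of its $n$ leaves. For $y=y_1\dots y_R\in Y$ we write $y|j=y_1\dots y_j$ and put
\begin{equation}\label{xi}
\xi_y=-3+\frac6n\sum_{i=1}^Ry_iK^{i-1}\in[-3,3).
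\end{equation}
A \emph{half line} is a copy of $\NN$ with nearest neighbour edges of weight $1$.

\begin{definition}
The \emph{cell} has one pair for each $x\in T$, and the following further vertices and edges.
\begin{itemize}
\item[(C1)] Every pair $x\ne\emptyset$ is joined to its parent with parameter $t_{|x|}$. Any two siblings of length $j$ are joined with parameter $-\theta t_j$.
\item[(C2)] The \emph{entrance} $o$ is a vertex joined to $\emptyset$ with parameter $\theta$. For $x\in T\setminus Y$, a vertex $r_x$ is joined to $x$ with parameter $-\theta^{|x|+1}$ and to every child of $x$ with parameter $\theta^{|x|+2}$.
\item[(C3)] For $y\in Y$, the \emph{exit} $o_y$ is a vertex joined to $y$ with parameter $c_1$. A further vertex $q_y$ is joined to $y$ with parameter $(2-\alpha)\tau$.
\item[(C4)] For $y\in Y$, the vertices $y^+$ and $y^-$ are connected by an edge of weight $1+wZ\xi_y/2$. They are also connected by a path whose edges have weight $\beta$ and whose $2\ell+1$ interior vertices form the \emph{well} of $y$.
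\item[(C5)] For $x\in T$, the first vertex of a half line is joined to $x$ with parameter $0$. For $x\in T\setminus Y$, the first vertex $r_x'$ of another half line is connected to $r_x$ by an edge of weight $1$.
\end{itemize}
The tuple is \emph{admissible} if \eqref{tuning} is solvable and all weights other than $\beta$ lie in $[1-\varepsilon,1+\varepsilon]$.
\end{definition}

\begin{lemma}\label{admissible}
Let $J\subset(0,4\beta_*)$ be compact and $M>0$. There are $\ell$ and $Z_*$ with the following property. For every $R$ and all sufficiently small $\theta$, depending on $R$, all tuples with $\alpha\in J$, $|\alpha'|\le M$ and $w\le\varepsilon/(2Z_*)$ are admissible and satisfy $1\le Z\le Z_*$.
\end{lemma}

\begin{proof}
Choose $\beta_1\in(1,\beta_*)$ with $4\beta_1>\max J$. As $\beta$ runs through $[\beta_1,\beta_*]$, the number $k$ runs through an interval whose length is bounded below uniformly in $\alpha\in J$. For large $\ell$ this interval contains two consecutive zeros of $\sin k(\ell+1)$. Since $\varphi_1=\cos k-\sin k\cot k(\ell+1)$, the left side of \eqref{tuning} takes every real value between these zeros. So \eqref{tuning} is solvable.

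For fixed $R$, the number $\tau$ and all parameters in (C1)--(C3) tend to zero uniformly as $\theta\to0$. For small $\theta$, \eqref{tuning} therefore gives $|\varphi_1|\le 2K+8+M$. Now \eqref{phi} bounds $Z$ in terms of $K$, $M$ and $\ell$. Finally, $|wZ\xi_y/2|\le\varepsilon$.
\end{proof}

Given an admissible tuple, take one cell, identify each of its exits with the entrance of a new copy, and continue indefinitely. We call the resulting graph $\cT$ the \emph{tree of cells}. Its vertices have at most $4K+3$ neighbours. From now on $o$, $o_y$, $a_x$ and so on refer to the first cell. The part $\cT_y$ of $\cT$ that begins at $o_y$ is a copy of $\cT$. Let $L$ be the Laplacian of $\cT$ plus the random potential $V$.

Suppose that $u$ and $v$ are atoms of $\mu$, possibly equal, with $\mu(\{v\})\ge p$. Put
$$
E_0=u+\alpha .
$$
We call a leaf $y$ \emph{good} if $V=v$ on the pairs $y|0,\dots,y|R$, and $V=u$ at $q_y$ and on the well of $y$.

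For $1\le j\le\ell$ let $a_{y,j}$ equal $\pm1/\sqrt2$ at the $j$-th vertex of the well counted from $y^\pm$, and $0$ elsewhere. Put $a_{y,0}=a_y$ and $a_{y,\ell+1}=0$. For good $y$ we then have
\begin{equation}\label{wellop}
(L-E_0)a_{y,j}=(2\beta-\alpha)a_{y,j}-\beta(a_{y,j-1}+a_{y,j+1})\qquad(1\le j\le \ell).
\end{equation}
The confined states announced in the introduction are
$$
\Phi_y=\Phi_y'+\Phi_y'',\qquad \Phi_y'=\sum_{j=0}^\ell\varphi_ja_{y,j},\qquad
\Phi_y''=\sum_{j=0}^{R-1}\theta^{R-j}a_{y|j}+\tau\delta_{q_y}.
$$
The next identity holds whatever the potential is on the other branches.

\begin{prop}\label{quasimode}
If $y$ is good, then
$$
(L-E_0)\Phi_y=-c_0\delta_o-c_1\delta_{o_y}+wZ\xi_y\,a_y+(\alpha'+v-E_0)\sum_{j=0}^R\theta^{R-j}a_{y|j}.
$$
\end{prop}

\begin{proof}
We list the coefficients of the left side, using \eqref{join1} and \eqref{join2}.
\begin{itemize}
\item If $x$ is a sibling of $y|j$, the coefficient of $a_x$ is $-t_j\theta^{R-j+1}+\theta t_j\theta^{R-j}=0$.
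\item For $j<R$, the coefficient of $\delta_{r_{y|j}}$ is $\theta^{j+1}\theta^{R-j}-\theta^{j+2}\theta^{R-j-1}=0$.
\item For $j<R$, the parameters of the single vertices joined to $y|j$ add up to zero. Hence $s_{y|j}$ has coefficient zero.
\item The coefficient of $s_y$ is $(c_0+c_1+(2-\alpha)\tau)/\sqrt2-\sqrt2\,\tau=0$.
\item The coefficient of $\delta_{q_y}$ is $-(2-\alpha)\tau+(2+u-E_0)\tau=0$.
\item There is no contribution on the half lines. There is none on the well, by \eqref{phi}.
\item The coefficients of $\delta_o$ and $\delta_{o_y}$ are $-\theta\cdot\theta^R=-c_0$ and $-c_1$.
\end{itemize}
It remains to treat the $a_{y|j}$. Counting edges gives $(a_x,Ha_x)=d_{|x|}$ for $|x|<R$, and $(a_y,Ha_y)=d_R+\beta+wZ\xi_y$. For $j<R$, the coefficient of $a_{y|j}$ is thus
$$
\theta^{R-j}\bigl(d_j+v-E_0-\theta t_j-t_{j+1}/\theta\bigr)=\theta^{R-j}(\alpha'+v-E_0),
$$
by \eqref{tj}. By \eqref{tuning}, the coefficient of $a_y$ is
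$$
d_R+\beta+wZ\xi_y+v-E_0-\theta t_R-(2-\alpha)\tau^2-\beta\varphi_1=wZ\xi_y+\alpha'+v-E_0 .
$$
This proves the identity.
\end{proof}

\section{The narrow window limit}\label{window}

We keep $\mu$, $u$ and $v$, and fix a compact interval $J\subset(0,4\beta_*)$. We take $\ell$ and $Z_*$ from Lemma~\ref{admissible}, with $M=\max J+|u-v|+1$, and consider tuples with
\begin{equation}\label{match}
\alpha\in J,\qquad |\alpha'+v-E_0|\le w^2 .
\end{equation}
The spectral parameter will be
$$
z=E_0+w\zeta,\qquad \zeta=e+ih,\qquad -1\le e\le1,\quad 0<h\le 1 .
$$

Let $L'$ be the compression of $L$ to $\cT\setminus\{o\}$, and let $G(z)=(L'-z)^{-1}$. Put
$$
f_0=\sqrt2\,s_\emptyset+\theta a_\emptyset,\qquad \psi=\delta_o+G(z)f_0 .
$$
By \eqref{join2}, $\psi$ is the unique square summable function with $\psi(o)=1$ that solves $(L-z)\psi=0$ away from $o$. We have $(L-z)\psi=-\Sigma\,\delta_o$ with
\begin{equation}\label{Sigma}
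\Sigma=\Sigma(z)=z-2-V(o)+(f_0,G(z)f_0).
\end{equation}
It follows that
\begin{equation}\label{ward}
(\delta_o,(L-z)^{-1}\delta_o)=-1/\Sigma,\qquad \im\Sigma=\|\psi\|^2\im z .
\end{equation}
We rescale $\Sigma$ by setting
$$
\Gamma=\frac{Zw}{nc_0^2}\,(\Sigma-2).
$$
Let $\psi_y,\Sigma_y,\Gamma_y$ be the corresponding objects for the graph $\cT_y$ with its own Laplacian. For fixed $z$, the $\Gamma_y$ are independent copies of $\Gamma$, and they are independent of the set of good leaves. By uniqueness, $\psi=\psi(o_y)\psi_y$ on $\cT_y$. Hence \eqref{ward} gives
\begin{equation}\label{flux}
\im\Gamma\ge\sum_{y\in Y}|\psi(o_y)|^2\im\Gamma_y .
\end{equation}

In this section $e$ is uniformly distributed on $[-1,1]$ and independent of $\omega$. Probabilities refer to the pair $(\omega,e)$.

\begin{prop}\label{recursion}
Let $\delta>0$. Choose first $R$ sufficiently large, then $\theta$ sufficiently small, and then $w$ sufficiently small. For all $\alpha,\alpha'$ as in \eqref{match} and all $h\in(0,1]$, we then have with probability at least $1-\delta$
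\begin{equation}\label{rec}
|\Gamma|\le\frac1\rho\qquad\mbox{and}\qquad
\im\Gamma\ge\frac1{4n}\sum_{y\ \mathrm{good}}\frac{\rho\,\im\Gamma_y}{|(\xi_y-\zeta)\Gamma_y+\rho|^2}.
\end{equation}
\end{prop}

To prove this we must exclude that resonances elsewhere in $\cT$ compete with those of the good leaves. This is the purpose of the half lines. The following lemma uses the classical argument that stationary measures have no atoms, see \cite{Fu}.

\begin{lemma}\label{halfline}
Consider the Jacobi matrix on $\NN$ with off-diagonal entries $-1$ and diagonal entries $d+V(1),2+V(2),2+V(3),\dots$, where $d\in\{2,3\}$. Let $m(z)$ be the $(1,1)$ entry of its resolvent. If $\im z_i>0$, $z_i\to E\in\RR$ and $\delta_i\to0$, then
$$
\sup_{c\in\CC}\PP(|m(z_i)-c|\le\delta_i)\to0 .
$$
\end{lemma}

\begin{proof}
By compactness of the Riemann sphere, it suffices to show that no weak limit point $\nu$ of the laws of $m(z_i)$ has an atom. The two choices of $d$ differ by a fixed M\"obius map, so let $d=2$. Then $m=1/(2+V(1)-z-\tilde m)$, where $\tilde m$ has the law of $m$ and is independent of $V(1)$. In the limit this gives
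$$
\nu(\{c\})=\int\nu(\{S_t(c)\})\,d\mu(t),\qquad S_t(c)=2+t-E-1/c .
$$
Suppose $\nu$ has atoms, and let $F$ be the finite set of atoms of maximal mass. Then $S_t(F)=F$ for $\mu$-almost every $t$. Comparing two different such $t$, we see that $F$ is invariant under a nonzero translation. Thus $F=\{\infty\}$, which contradicts $S_t(\infty)\ne\infty$.
\end{proof}

Now fix $R$ and a small $\theta$. We write $o(1)$ for a random variable that tends to zero in probability as $w\to0$, uniformly in $\alpha$, $\alpha'$ and $h$. A \emph{bounded vector} is an element of $\ell^2(\cT\setminus\{o\})$ which may depend on $\omega,\alpha,\alpha',w$, but not on $\zeta$, and whose norm is bounded uniformly in these variables. Put
$$
B(f,g)=w\,(f,G(z)g).
$$
By (R1), for each fixed $\omega$,
\begin{equation}\label{weak}
\PP_e(|B(f,g)|>t)\le C_0\|f\|\|g\|/t .
\end{equation}
A bounded vector $f$ is \emph{negligible} if $B(g,f)=o(1)$ for every bounded vector $g$. Linear combinations of negligible vectors with bounded coefficients are negligible.

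\begin{lemma}\label{negligible}
The following vectors are negligible:
\begin{itemize}
\item[(a)] $(L'-E_0)\chi$, for every bounded vector $\chi$;
\item[(b)] $s_x$ for $x\in T$, and $\delta_{r_x}$, $\delta_{r_x'}$ for $x\in T\setminus Y$;
\item[(c)] $f_0-f_1$, where $f_1=c_0\sum_{y\in Y}a_y$;
\item[(d)] $1_{\{y\ \mathrm{good}\}}(\Phi_y'-Za_y)$, for $y\in Y$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) We have $B(g,(L'-E_0)\chi)=w(g,\chi)+w\zeta B(g,\chi)$. This is $o(1)$ by \eqref{weak}.

\smallskip
(b) Let $f$ be one of these vectors and let $z_0=E_0+iw$. There is a half line which is coupled to the rest of the graph only through $f$, with matrix element $-1$ or $-\sqrt2$. For $f=\delta_{r_x'}$ it is the half line beyond $r_x'$. Taking the Schur complement, we get
$$
(f,G(z_0)f)=\frac1{c-c'm(z_0)} .
$$
Here $c'\in\{1,2\}$, the function $m$ is as in Lemma~\ref{halfline}, and $c$ does not depend on the potential on that half line. By the lemma, $\PP(|(f,G(z_0)f)|>w^{-1/2})\to0$ uniformly. So $\tilde f=wG(z_0)f$ satisfies
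$$
\|\tilde f\|^2=w\im(f,G(z_0)f)=o(1).
$$
The resolvent identity gives $B(g,f)=(g,\tilde f)+(\zeta-i)B(g,\tilde f)$. Since $\tilde f$ does not depend on $\zeta$, this is $o(1)$ by \eqref{weak}.

\smallskip
(c) Let $x\in T\setminus Y$. By \eqref{join2} and (C2), the vector $(L'-E_0)\delta_{r_x}$ equals
$$
\theta^{|x|+1}\Bigl(a_x-\theta\sum_{x'\text{ child of }x}a_{x'}\Bigr)
$$
plus a bounded combination of the vectors in (b). By (a) and (b), the vector in brackets is negligible. Iterating from the root shows that $a_\emptyset-\theta^R\sum_ya_y$ is negligible. As $s_\emptyset$ is negligible too, (c) follows.

\smallskip
(d) Let $y$ be good. By \eqref{wellop}, $L'-E_0$ maps the span of $a_{y,1},\dots,a_{y,\ell}$ into the span of $a_{y,0},\dots,a_{y,\ell}$. The coefficients of a preimage can be read off successively, so this map is injective with a uniformly bounded inverse. By \eqref{phi} its range is orthogonal to $\Phi_y'$. By counting dimensions, the range is the whole orthogonal complement of $\Phi_y'$ in the second span. That complement contains $\Phi_y'-Za_y$, so (a) applies.
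\end{proof}

\begin{proof}[Proof of Proposition~\ref{recursion}]
By \eqref{Sigma} and Lemma~\ref{negligible}(c),
$$
w(\Sigma-2)=B(f_1,f_1)+o(1).
$$
Since $\|f_1\|^2=nc_0^2$, it follows from \eqref{weak} that
\begin{equation}\label{fail1}
\PP(|\Gamma|>1/\rho)\le 2C_0Z_*\rho+o(1).
\end{equation}

For the lower bound, note that $w(f,\psi)=B(f,f_0)$ whenever $f(o)=0$. Let $y$ be good. Since $\Phi_y(o)=0$, we have $((L-z)\Phi_y,\psi)=0$. We insert Proposition~\ref{quasimode}, whose last term contributes $o(1)$ by \eqref{match} and \eqref{weak}. This gives
$$
Z\xi_yB(a_y,f_0)-\zeta B(\Phi_y,f_0)-c_1\psi(o_y)=c_0+o(1).
$$
By Lemma~\ref{negligible}(c) and (d), this becomes
\begin{equation}\label{eq1}
(\xi_y-\zeta)ZB(a_y,f_0)-c_1\psi(o_y)=c_0+\zeta B(\Phi_y'',f_1)+o(1).
\end{equation}
Next, the equation $(L-z)\psi=0$ at the vertex $o_y$ reads
$$
(2-\Sigma_y)\psi(o_y)=\sqrt2\,(s_y,\psi)+c_1(a_y,\psi).
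$$
Multiply it by $wZ/c_1$. Since $s_y$ is negligible and $nc_0^2=c_1^2/\rho$, we obtain
$$
ZB(a_y,f_0)=-\frac{c_1}{\rho}\,\Gamma_y\psi(o_y)+o(1).
$$
Together with \eqref{eq1} this yields
\begin{equation}\label{eq2}
-\frac{c_1}{\rho}\bigl((\xi_y-\zeta)\Gamma_y+\rho\bigr)\psi(o_y)=c_0+\zeta B(\Phi_y'',f_1)+o(1).
\end{equation}

For small $\theta$ we have $\|\Phi_y''\|\le2\theta$, because $\tau=O(\theta^2)$. By \eqref{weak},
\begin{equation}\label{fail2}
\PP\bigl(|B(\Phi_y'',f_1)|>c_0/8\mbox{ for some }y\in Y\bigr)\le16\,C_0\,\theta\,n^{3/2}.
\end{equation}
Outside this event and one of probability $o(1)$, the right side of \eqref{eq2} has modulus at least $c_0/2$ for all good $y$. In that case
$$
|\psi(o_y)|^2\,|(\xi_y-\zeta)\Gamma_y+\rho|^2\ge\frac{\rho^2c_0^2}{4c_1^2}=\frac{\rho}{4n},
$$
and \eqref{flux} gives the second inequality in \eqref{rec}. Since $Z_*$ does not depend on $R$, the stated order of choices makes \eqref{fail1}, \eqref{fail2} and the $o(1)$ terms add up to at most $\delta$.
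\end{proof}

\section{A delocalization result for the Anderson model on graphs}\label{deloc}

We now show that \eqref{rec} amplifies small imaginary parts, so that $\im\Gamma$ cannot tend to zero as $h\to0$. From here on, probabilities refer to $\omega$ alone. We first estimate a single term of the sum.

\begin{lemma}\label{lorentz}
Let $h\le\rho^4$ and $0<t\le\rho$. For every $g\in\CC$ with $\im g\ge t$ and $|g|\le1/\rho$ there is an interval $I(g)\subset[-3,3]$, depending measurably on $g$, with $|I(g)|\ge\rho^4$ and
$$
\frac{\rho\,\im g}{|(\xi-\zeta)g+\rho|^2}\ge\frac{t}{6\rho\,|I(g)|}\qquad\mbox{for all }\xi\in I(g).
$$
\end{lemma}

\begin{proof}
If $|g|\le\rho$, take $I(g)=[-3,3]$. There the denominator on the left is at most $36\rho^2$, which gives the claim.

Otherwise put $\gamma=-\rho/g$. Then $|\gamma|<1$ and $\im\gamma\ge\rho^3t$, and the left side equals $\im\gamma/|\xi-\zeta-\gamma|^2$. Let $I(g)$ have centre $e+\re\gamma$ and radius $r=\max\{\im\gamma,\rho^4\}$. On this interval $|\xi-\zeta-\gamma|\le3r$. Since $\im\gamma/r\ge t/\rho$, the left side is at least $t/(9\rho r)\ge t/(6\rho|I(g)|)$.
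\end{proof}

\begin{prop}\label{acwindow}
Let $\delta>0$ and $\kappa=p^2/176$. There are $R$ and rational $\theta,w$ such that, for all $\alpha,\alpha'$ as in \eqref{match}, the tuple is admissible and
$$
\PP\bigl(\im(\delta_o,(L-E-i0)^{-1}\delta_o)>0\bigr)\ge\kappa
$$
for all $E\in[E_0-w,E_0+w]$ outside a set of measure at most $2w\delta$.
\end{prop}

\begin{proof}
A leaf is good with probability $P=\mu(\{u\})^{2\ell+2}\mu(\{v\})^{2R+2}$. As $\Lambda p^2\ge2$, we have $P/\rho\to\infty$ for $R\to\infty$. So we can choose $R,\theta,w$ as in Proposition~\ref{recursion}, with $\delta\kappa$ in place of $\delta$, and such that in addition
$$
P\kappa\ge672\,\rho,\qquad \rho^2\le1/42 .
$$
Fix $h\le\rho^4$. By Markov's inequality, for all $e$ outside a fraction $\delta$ of $[-1,1]$, the inequalities \eqref{rec} hold with probability at least $1-\kappa$. Fix such an $e$, and put
$$
D_t=\{g\in\CC\mid \im g\ge t,\ |g|\le1/\rho\},\qquad Q(t)=\PP(\Gamma\in D_t).
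$$
We claim that
\begin{equation}\label{double}
0<t\le\rho\ \mbox{ and }\ Q(t)\ge\kappa\quad\Longrightarrow\quad Q(2t)\ge\kappa .
\end{equation}

To prove this, write $Q=Q(t)$. Let $U_y=1/|I(\Gamma_y)|$ if $\Gamma_y\in D_t$ and $\xi_y\in I(\Gamma_y)$, and let $U_y=0$ otherwise. The $U_y$ are at most $\rho^{-4}$. They are independent of each other and of the set of good leaves. Put
$$
W=\sum_{y\ \mathrm{good}}U_y .
$$
By \eqref{xi}, an interval $I\subset[-3,3]$ contains at least $n|I|/6-1$ of the points $\xi_y$. The points $\xi_y$ for which $y$ begins with a given word $x$ of length $j$ form a progression of step $6K^j/n$. So $I$ contains at most $nK^{-j}|I|/6+1$ of those. All $\Gamma_y$ have the law of $\Gamma$, and $\rho^{-4}=n\rho^2$. Hence
$$
\sum_{y\in Y}\EE U_y\ge Qn\bigl(\tfrac16-\rho^2\bigr)\ge\frac{Qn}7,\qquad
\sum_{y:\ y|j=x}\EE U_y\le Qn\,(K^{-j}+\rho^2).
$$
In particular, $\EE W\ge PQn/7\ge\rho^{-4}$.

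Two distinct leaves whose longest common prefix has length $j$ are both good with probability at most $P^2p^{-2j-2}$. Therefore
$$
\EE (W^2)\le\EE W\Bigl(\rho^{-4}+PQn\sum_{j=0}^{R-1}(K^{-j}+\rho^2)\,p^{-2j-2}\Bigr).
$$
Here $K^{-j}+\rho^2\le2\Lambda^{-2j}$ and $\Lambda^2p^2\ge4$, so the sum is at most $3p^{-2}$. Thus $\EE (W^2)\le22p^{-2}(\EE W)^2$, and the Paley--Zygmund inequality gives
$$
\PP(W\ge\EE W/2)\ge p^2/88=2\kappa .
$$
With probability at least $\kappa$, this event occurs together with \eqref{rec}. Then $|\Gamma|\le1/\rho$ and, by Lemma~\ref{lorentz},
$$
\im\Gamma\ge\frac{t\,W}{24\,n\rho}\ge\frac{tP\kappa}{336\,\rho}\ge2t .
$$
This proves \eqref{double}.

By \eqref{ward}, $\im\Sigma\ge\im z>0$. Hence $Q(2^{-i}\rho)\ge1-\kappa$ for large $i$. Applying \eqref{double} repeatedly, we arrive at
$$
\PP(\im\Gamma\ge\rho)\ge\kappa .
$$
This bound does not involve $h$. Let $h$ tend to zero along a sequence. The set of $e$ for which the bound holds infinitely often has relative measure at least $1-\delta$. By (R2) and Fubini's theorem, for almost every $e$ the variable $\Gamma$ converges almost surely to a finite limit. For almost every $e$ in that set, the limit therefore has imaginary part at least $\rho$ with probability at least $\kappa$. Now use the first identity in \eqref{ward}.
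\end{proof}

It remains to assemble the energy windows into one graph.

\begin{theorem}\label{main}
Let $p\in(0,1)$, $\varepsilon\in(0,\frac12]$, $\beta_*>1$ and $K=\lceil2/p^2\rceil^6$. There is a connected graph $(X,b)$, with at most $4K+3$ neighbours per vertex and with all edge weights in $[1-\varepsilon,\max\{1+\varepsilon,\beta_*\}]$, for which the following holds.

Let $\mu$ be any single site distribution that has an atom of mass at least $p$. Then, almost surely, the absolutely continuous spectrum of $H_\omega$ fills $[u,u+4\beta_*]$ for every atom $u$ of $\mu$.

If $\beta_*=4K$, then moreover $0\le H\le4\beta_*$.
\end{theorem}

\begin{proof}
There are countably many admissible tuples with rational entries. Let $\cT^{(1)},\cT^{(2)},\dots$ be disjoint trees of cells, among which each of these tuples occurs infinitely often. Connect the entrance of $\cT^{(i)}$ to that of $\cT^{(i+1)}$ by an edge of weight $1$. This defines $(X,b)$, without reference to $\mu$. Let $L_i$ be the operator $L$ on $\cT^{(i)}$, and let $g_i(z)$ be the diagonal entry of its resolvent at the entrance.

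Fix $\mu$, an atom $u$, and an atom $v$ of mass at least $p$. Let $N$ be the set of $E\in[u,u+4\beta_*]$ such that $\PP(\im g_i(E+i0)>0)=0$ for all $i$. We show that $N$ is a null set.

Take a compact interval $J\subset(0,4\beta_*)$ of positive length and $\delta>0$, and apply Proposition~\ref{acwindow}. Cover $J$ by at most $|J|/w+1$ intervals $[\alpha-w,\alpha+w]$ with rational $\alpha\in J$. For each $\alpha$ choose a rational $\alpha'$ satisfying \eqref{match}. All resulting tuples occur in $X$. Hence $N\cap(u+J)$ has measure at most $2\delta(|J|+1)$. As $\delta$ and $J$ are arbitrary, $N$ is a null set.

The $g_i$ are independent, and every tuple occurs infinitely often. So for each $E\in[u,u+4\beta_*]\setminus N$, almost surely $\im g_i(E+i0)>0$ for some $i$. By Fubini's theorem, almost surely this is true for almost every $E$ in the interval. For such $\omega$, (R2) shows that every Borel subset of positive measure carries absolutely continuous spectrum of some $L_i$. Removing the at most two edges that attach $\cT^{(i)}$ is a finite rank perturbation, after which $L_i$ is a direct summand. By (R3), the subset carries absolutely continuous spectrum of $H_\omega$. There are only countably many atoms $u$, so the main assertion follows.

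Finally let $\beta_*=4K$. Then $\sum_{x'}b(x,x')\le8K$ at every vertex. Indeed, this sum is at most $2\beta_*$ in the wells, at most $\frac32(2K+5)+\beta_*$ at the leaf pairs, and at most $\frac32(4K+3)$ elsewhere. Hence $\|H\|\le16K=4\beta_*$.
\end{proof}

\begin{corollary}\label{bernoulli}
Write $\mu_{q,\lambda}=(1-q)\delta_0+q\delta_\lambda$ for $0<q<1$ and $\lambda>0$.
\begin{itemize}
\item[(a)] There are a graph of bounded geometry and $E_*>0$ such that \eqref{intro} holds almost surely for every $\mu_{q,\lambda}$.
\item[(b)] For every $\varepsilon\in(0,\frac12]$ there is a graph with edge weights in $[1-\varepsilon,1+\varepsilon]$, and with a degree bound independent of $\varepsilon$, on which for every $\mu_{q,\lambda}$ the absolutely continuous spectrum almost surely fills $[0,4]\cup[\lambda,\lambda+4]$.
\item[(c)] For every purely atomic single site distribution there is a graph of bounded geometry on which, for every $\lambda>0$, almost surely $\sigma_{ac}(H+\lambda V)=\sigma(H+\lambda V)$.
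\end{itemize}
\end{corollary}

\begin{proof}
Every $\mu_{q,\lambda}$ has an atom of mass at least $p=\frac12$. For (b) take $\beta_*=1+\varepsilon$. For (a) and (c) take $\beta_*=4K$ and $E_*=4\beta_*$, where in (c) $p$ is the largest mass of an atom. Since $\|H-E_*/2\|\le E_*/2$, we have $\sigma(H_\omega)\subset\supp\mu+[0,E_*]$. The atoms are dense in $\supp\mu$, so the theorem shows that this set is contained in $\sigma_{ac}(H_\omega)$. Multiplying $V$ by $\lambda$ does not change $p$.
\end{proof}

In (a) and (c) there is thus neither spectral nor dynamical localization in any open interval that meets the spectrum.

We compare this with earlier results on absolutely continuous spectrum. Klein \cite{Klein} proved its existence on regular trees at weak disorder. Aizenman and Warzel \cite{AW1} showed that there it extends into a Lifshitz tail regime; see also \cite{AW2} for bounded potentials. We borrow from \cite{AW1} the idea of showing, by a second moment count of resonances, that a small imaginary part is unstable. Their phenomenon occurs for regular distributions, and for bounded ones it disappears at large coupling by \cite{AM}. The one found here occurs at every coupling and is caused by the atoms. For discrete randomness, absolutely continuous spectrum is known for Galton--Watson trees and for percolation on trees, see \cite{AB,BO}. Theorem~\ref{main} does not need the sites with $V=u$ to percolate, as the mass of $u$ may be arbitrarily small.

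Several features of the cell come from the physics of flat bands. These are finitely supported states on line graphs \cite{Mi}, antisymmetric states on doubled vertices \cite{FLBMD}, and extended states obtained by weakly detuning a flat band \cite{GNM}. The coupling of siblings in (C1) imitates the way in which the ports of a power divider \cite{Wi} are isolated from each other.

\begin{rem}
The graph $X$ is not homogeneous, has exponential volume growth and uses infinitely many different weights. We do not claim that the spectrum is purely absolutely continuous. We also leave open whether there is such an example with all weights equal to $1$, or one for a distribution without atoms.
\end{rem}

\section{A closer look at the bottom of the spectrum}\label{bottom}

In this section $(X,b)$ is any graph of bounded geometry and $\mu$ is supported in $[0,\infty)$. We verify that low energies always form a Lifshitz tail, and that they are localized if $\mu$ has a bounded density. The tools are standard. They have to be arranged so that no assumption on volume growth enters; see \cite{SWZ} for graphs of regular polynomial growth. The graphs of Theorem~\ref{main} contain half lines, so for them $\min\sigma(H_\omega)=0$ almost surely whenever $0\in\supp\mu$.

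Write $\deg(x)=\sum_{x'}b(x,x')\le\Delta^2$. Recall that a vertex lies in at most $\Delta^{2r}$ connected sets of cardinality $r$.

\begin{prop}\label{lifshitz}
There are $c,C>0$ such that, for all $x\in X$ and $E>0$,
$$
\EE(\delta_x,P_{[0,E]}(H_\omega)\delta_x)\le C\exp(-cE^{-1/2}).
$$
\end{prop}

\begin{proof}
Let $(X_t)$ be the Markov chain with generator $-H$, started at $x$. By the Feynman--Kac formula, $(\delta_x,e^{-tH_\omega}\delta_x)$ is at most the mean of $\exp(-\int_0^tV(X_s)\,ds)$.

Consider first the paths that visit more than $r$ vertices by time $t$. Keep in the integral only the first holding times at the first $r$ of these vertices. After averaging over the holding times and over $\omega$, these paths contribute at most $\vartheta^r$, where $\vartheta=\EE[\Delta^2/(\Delta^2+V(x))]<1$.

Every other path stays in a connected set $A\ni x$ of cardinality $r$. The inradius of $A$ in the sense of \cite{LSS} is at most $\Delta r$. By \cite[Theorem 3.2(a)]{LSS}, the Dirichlet Laplacian satisfies $H_A\ge1/(\mathrm{Inr}(A)\,\#A)\ge1/(\Delta r^2)$. So these paths have probability at most $\Delta^{2r}\sqrt r\exp(-t/(\Delta r^2))$.

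Taking $t=C_1r^3$ with $C_1$ large, we get $\EE(\delta_x,e^{-tH_\omega}\delta_x)\le2e^{-c'r}$ for some $c'>0$. Now use $P_{[0,E]}(H_\omega)\le e^{tE}e^{-tH_\omega}$ with $r=\lfloor(c'/(2C_1E))^{1/2}\rfloor$.
\end{proof}

\begin{prop}\label{density}
If $\mu$ has a bounded density, there is $\delta>0$ such that $H_\omega$ almost surely has pure point spectrum in $[0,\delta]$.
\end{prop}

\begin{proof}
Let $\frac12\le s<1$, $\re z\in[0,\delta]$ and $\im z>0$. For finite $\Omega\subset X$, let $G_\Omega$ be the resolvent at $z$ of the compression of $H_\omega$ to $\Omega$, extended by zero. We use the a priori bound of \cite{AM}, see also \cite{AWbook}: for $0<s'<1$, the average of $|G_\Omega(x,y)|^{s'}$ over $V(x)$ and $V(y)$ is bounded by a constant depending only on $s'$ and $\mu$. Put
$$
\chi_N=\sup\Bigl\{\sum_y\EE|G_\Omega(x,y)|^s\ \Big|\ \#\Omega\le N,\ x\in\Omega\Bigr\}<\infty .
$$
Let $\vartheta_x=\Delta^2/(\Delta^2+(V(x)-\delta)_+)$. There is $\vartheta<1$ with $\EE\vartheta_x^s\le\vartheta$ for all $s\ge\frac12$ and all small $\delta$. If $x\in\Omega\setminus\{y\}$ and $V(x)>\delta$, the resolvent equation at $x$ gives
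$$
|G_\Omega(x,y)|\le\vartheta_x\sum_{x'}\frac{b(x,x')}{\deg(x)}\,|G_\Omega(x',y)| .
$$
Iterate this along the random walk with these transition probabilities, until it reaches $y$, leaves $\Omega$, or reaches a site with $V\le\delta$. Let $\nu(A,x')$ be the probability that the first $\#A$ distinct vertices visited form the set $A$, and that $x'$ is the last of them. Then
\begin{equation}\label{walk}
|G_\Omega(x,y)|\le\sum_{x'\in A\subset\Omega}\nu(A,x')\prod_{a\in A\setminus\{x'\}}\vartheta_a\cdot1_{\{x'=y\text{ or }V(x')\le\delta\}}\,|G_\Omega(x',y)| .
\end{equation}
For fixed $r=\#A$, the numbers $\nu(A,x')$ sum to at most $1$, and at most $r\Delta^{2r}$ of them are nonzero. So their $s$-th powers sum to at most $(r\Delta^{2r})^{1-s}$.

We take $s$-th moments in \eqref{walk} term by term, leaving aside the factor $\nu(A,x')^s$. Let $\bar A$ consist of $A$ and its neighbours in $\Omega$. For $y\in\bar A$ we drop $\vartheta_y$ and use the a priori bound. These $y$ contribute at most $Cr\vartheta^r$ in total. For $y\notin\bar A$ we write
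$$
G_\Omega(x',y)=\sum_{x_1\in\bar A\setminus A}\ \sum_{x_2\in\Omega\setminus\bar A}G_\Omega(x',x_1)\,b(x_1,x_2)\,G_{\Omega\setminus\bar A}(x_2,y).
$$
Put $s'=(1+s)/2$. By H\"older's inequality, the average of $1_{\{V(x')\le\delta\}}|G_\Omega(x',x_1)|^s$ over $V(x')$ and $V(x_1)$ is at most $C\mu([0,\delta])^{1-s/s'}$. The remaining factors $\vartheta_a$ and $G_{\Omega\setminus\bar A}$ are independent of these two variables and of each other. Altogether,
$$
\chi_N\le C\sum_{r\ge1}(r\Delta^{2r})^{1-s}\,r\vartheta^r\,\bigl(1+\mu([0,\delta])^{1-s/s'}\chi_N\bigr),
$$
with $C$ depending only on $s$, $\mu$ and $\Delta$.

Choose $s$ with $\Delta^{2(1-s)}\vartheta<1$. Then choose $\delta$ so small that the coefficient of $\chi_N$ on the right is at most $\frac12$. This bounds $\chi_N$ uniformly in $N$ and $z$. Let $\Omega\uparrow X$ and then $\im z\downarrow0$. By Fatou's lemma, for each $x\in X$ and $E\in[0,\delta]$, almost surely
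$$
\lim_{\eta\downarrow0}\|(H_\omega-E-i\eta)^{-1}\delta_x\|<\infty .
$$
For absolutely continuous $\mu$, this is the criterion of Simon and Wolff \cite{SW} for almost sure pure point spectrum in $[0,\delta]$.
\end{proof}

\end{document}
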